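# The KP approximation for rotating water waves: long-time validity and sharp rates without a zero-mass constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the rotation-modified Kadomtsev–Petviashvili (KP) equation from the free-surface Euler–Coriolis equations on the KP time scale $1/\mu$, where $\mu$ is the shallowness parameter. The earlier justification reached only times $1/\sqrt\mu$. We allow waves travelling in both directions and impose no zero-mass constraint. The uniform error is $O(\mu^{1/6})$ for general smooth data, $O(\mu^{1/2})$ under one zero-mass condition, and $O(\mu^{5/6})$ under the low-frequency conditions that previously gave $O(\mu^{1/2})$. All three exponents are optimal.

## 1. Setting and results

### 1.1 The equations

We use the scaling of Melinand [12], with amplitude parameter equal to $\mu$. Let $\gamma$ be the transversality parameter and $f$ the Coriolis parameter, written $\varepsilon/\mathrm{Ro}$ in [12]. Throughout,
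$$\delta=\sqrt\mu,\qquad \mu\le\gamma\le\delta,\qquad 0\le f\le\delta,\qquad \nabla=(\partial_x,\gamma\partial_y).$$
In the fluid domain $-1<z<\mu\zeta(t,x,y)$, the Euler–Coriolis equations are
$$D_tV+fV^\perp+\nabla P=0,\qquad \mu D_tw+\partial_zP=0,\qquad \nabla\cdot V+\partial_zw=0, \tag{1}$$
where $D_t=\partial_t+\mu(V\cdot\nabla+w\partial_z)$. The boundary conditions are
$$P=\zeta,\quad \partial_t\zeta+\mu V\cdot\nabla\zeta=w\quad\text{at }z=\mu\zeta,\qquad w=0\quad\text{at }z=-1. \tag{2}$$
Here $P$ is the deviation from the pressure at rest, and $\mu w$ is the vertical velocity of [12].

Put $h=1+\mu\zeta$ and $\sigma=\mu(1+z)\zeta$. We pull all functions back to $\Sigma=\mathbb R^2\times(-1,0)$ by $z\mapsto z+\sigma$. The usual norms of $H^n(\mathbb R^2)$ and $H^n(\Sigma)$ are denoted $|\cdot|_n$ and $\|\cdot\|_n$. Set
$$\bar V=\int_{-1}^0V\,dz,\qquad \mathcal N_s=|\zeta|_s+\|V\|_s+\delta\|w\|_s+\delta^{-1}\|\partial_zV\|_{s-2}.$$
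The last term expresses weak shear, as in [3, 12]. Initial data carry a superscript $0$. They always satisfy the divergence and bottom conditions.

The Fourier variable is $\Xi=(\xi,\eta)$, and a symbol also denotes its Fourier multiplier.

Choose $\rho,\kappa\in[0,1]$ with
$$|f^2-\mu\rho^2|\le\mu^2,\qquad |\gamma^2-\mu\kappa^2|\le\mu^2. \tag{3}$$
The limit equations are
$$\pm\partial_\tau k_\pm+\tfrac32k_\pm\partial_xk_\pm+\tfrac16\partial_x^3k_\pm+\tfrac12\partial_x^{-1}(\kappa^2\partial_y^2-\rho^2)k_\pm=0,\qquad k_\pm(0)=\tfrac12(\zeta^0\pm\bar V_1^0). \tag{4}$$
They are understood in Duhamel form, which makes sense without a zero-mass condition (see §5). The choices $(\rho,\kappa)=(1,1),(0,1),(1,0),(0,0)$ give the rotation-modified KP, KP, Ostrovsky and KdV equations. Condition (3) covers all four regimes of [12].

### 1.2 Previous results

Melinand [12, Theorems 3.4 and 3.6] compares the first two models with the *Boussinesq–Coriolis system*. For the rotation-modified KP equation, the data are
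$$\zeta^0=\bar V_1^0\in\partial_x^2H^{12},\qquad \bar V_2^0\in\sqrt\mu\,\partial_xH^8,$$
and the error on $[0,T/\mu]$ is $O(\sqrt\mu)$. He suggests that $\partial_x^2H^n$ might be weakened to $\partial_xH^n$. The Ostrovsky and KdV cases are treated in [11, 12].

For the Euler–Coriolis system itself, the existence time in [10–12] is $T/\max(\mu,f)$. When $f=\sqrt\mu$, the slow time $\tau=\mu t$ therefore stays $O(\sqrt\mu)$, and the dynamics of (4) is not yet visible.

Without rotation, existence on the scale $1/\mu$ is known [1, 3, 4]; see also [5] for recent large-time results for potential flows. The KP approximation of irrotational water waves was justified in [8, 1] under zero-mass assumptions. The error is $o(1)$, and $O(\sqrt\mu)$ under further constraints; see [7, §7.2].

To my knowledge these are the best previous results.

### 1.3 New results

**Theorem 1 (long-time existence).** Let $s\ge5$ be an integer and let $M>0$. There are $T,\mu_0,K>0$, depending only on $s$ and $M$, with the following property. If $\mu\le\mu_0$ and $\mathcal N_s(0)\le M$, then (1)–(2) has a unique solution $(\zeta,V,w)$ that is continuous on $[0,T/\mu]$ with values in $H^s$. It satisfies $\mathcal N_s(t)\le K$ on this interval.

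For the approximation theorem, define
$$[g]_n=\int_{\mathbb R^2}\langle\Xi\rangle^n|\hat g|\,d\Xi,\qquad r=\frac{\delta}{\delta+|\xi|},\qquad \nu=[r\bar V_2^0]_{12}.$$
By Cauchy–Schwarz,
$$\nu\le C\mu^{1/4}|\bar V^0_2|_{13},\qquad \nu\le C\mu^{1/2}|\partial_x^{-1}\bar V_2^0|_{14}.$$

**Theorem 2 (approximation).** Let $0\le\theta\le5/2$. Assume (3), $\mathcal N_{20}(0)\le M$, and
$$\big|\mathbf 1_{\{|\xi|\le\lambda\}}(\zeta^0,\bar V_1^0)\big|_{14}\le M\lambda^\theta\qquad(0<\lambda\le1). \tag{5}$$
There are $T,\mu_0>0$ depending only on $M$, and $C=C(M,\theta)$, such that for $\mu\le\mu_0$ and $0\le t\le T/\mu$,
$$\sum_\pm\Big|\tfrac12(\zeta\pm\bar V_1)(t,x,y)-k_\pm(\mu t,x\mp t,y)\Big|_{L^\infty(\mathbb R^2)}\le C\Big(\mu^{\frac{2\theta+1}6}+\mu|\log\mu|+\nu\Big). \tag{6}$$

For $\theta=0$, condition (5) imposes nothing beyond the Sobolev bound. In particular:

| Additional assumptions (with uniform bounds) | Error on $[0,T/\mu]$ |
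|---|---|
| none | $O(\mu^{1/6})$ |
| $\zeta^0,\bar V^0\in\partial_xH^{14}$ | $O(\mu^{1/2})$ |
| $\zeta^0,\bar V_1^0\in\partial_x^2H^{14}$ and $\mu^{-1/2}\bar V_2^0\in\partial_xH^{14}$ | $O(\mu^{5/6})$ |

The second line gives the weakening suggested in [12], with no loss in the rate.

**Theorem 3 (sharpness).** Fix $(\rho,\kappa)\ne(0,0)$ and $0<\theta<5/2$. There is $k^0\in H^\infty$, independent of $\mu$, with the following properties. The data $\zeta^0=k^0$, $V^0=(k^0,0)$ satisfy the hypotheses of Theorem 2, with $\nu=0$ and $k_-=0$. For some $c>0$ and all small $\mu$, at time $t=T/\mu$,
$$|\zeta(t,x,y)-k_+(T,x-t,y)|_{L^\infty}\ge c\,\mu^{(2\theta+1)/6}.$$
Moreover, $k^0\in\partial_x^jH^\infty$ for every integer $0\le j<\theta$.

Letting $\theta$ decrease to $0$, $1$ or $2$ shows that no exponent in the table can be increased. Theorems 2 and 3 include $f=0$, so they also sharpen the classical KP approximation. Theorem 2 uses more derivatives than [12]; I have not tried to minimize their number.

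**Methods.** The tangential estimates use Alinhac's good unknown, following [9] and, in the shallow-water scaling, [4]. The new point in Theorem 1 is to estimate only the horizontal vorticity, at two levels of regularity with different weights. The large part of the Coriolis term is then skew-symmetric. The decoupling in §4 uses a long-wave corrector with a low-frequency cutoff, an idea found in [2]. The rates arise because, at time $1/\mu$, the true phase and the KP phase differ by about $\mu/|\xi|^3$.

## 2. Proof of Theorem 1

On $\Sigma$, the physical derivatives become the commuting operators
$$\partial_i^\sigma=\partial_i-h^{-1}(\partial_i\sigma)\partial_z,\qquad i\in\{t,x,y,z\}.$$
Put
$$U=(V,\delta w),\quad \mathcal D=(\nabla,\delta^{-1}\partial_z),\quad \mathcal D^\sigma=(\nabla^\sigma,\delta^{-1}\partial_z^\sigma)=A\mathcal D,\quad A=\begin{pmatrix}I_2&-\delta\nabla\sigma/h\\0&1/h\end{pmatrix}.$$
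Then $h\mathcal D^\sigma\cdot X=\mathcal D\cdot(hA^TX)$ for every vector field $X$, and (1) reads
$$D_tU+f(V^\perp,0)+\mathcal D^\sigma P=0,\qquad \mathcal D^\sigma\cdot U=0. \tag{7}$$
Here
$$D_t=\partial_t+\mu V\cdot\nabla+\mu b\,\partial_z,\qquad b=h^{-1}\big(w-(1+z)(\partial_t\zeta+\mu V\cdot\nabla\zeta)\big).$$
The function $b$ vanishes at $z=-1$ and $z=0$, and $\partial_th+\mu\nabla\cdot(hV)+\mu\partial_z(hb)=0$.

In Steps 1–4 we assume $\mathcal N_s\le K$ on an interval starting at $0$ and contained in $[0,1/\mu]$. We take $\mu$ small in terms of $K$. Constants $C_K$ depend on $K$ and $s$, and constants $C_0$ only on $s$. Step 5 deals with existence and regularity.

We have
$$\partial_zw=-h\nabla\cdot V+\nabla\sigma\cdot\partial_zV,\qquad \partial_t\zeta=-\nabla\cdot(h\bar V). \tag{8}$$
Since $w=0$ at the bottom, it follows that
$$\|\partial_zw\|_{s-1}+\|w\|_{s-1}+|\partial_t\zeta|_{s-1}+\|b\|_{s-1}\le C_K. \tag{9}$$

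### Step 1. The pressure

Consider first the flat problem
$$\mathcal D\cdot(\mathcal Dq+G)=g,\qquad q|_{z=0}=0,\qquad(\mathcal Dq+G)_3|_{z=-1}=0.$$
Its solution satisfies
$$\|\mathcal Dq\|_j\le C_0(\|G\|_j+\delta\|g\|_j),\qquad 0\le j\le s. \tag{10}$$
For $j=0$, test with $q$ and use $\|q\|_0\le\|\partial_zq\|_0\le\delta\|\mathcal Dq\|_0$. Horizontal derivatives commute with the problem. Vertical derivatives of $X=\mathcal Dq$ are then recovered inductively from
$$\partial_zX_{\rm h}=\delta\nabla X_3,\qquad \partial_z(X_3+G_3)=\delta\big(g-\nabla\cdot(X_{\rm h}+G_{\rm h})\big),$$
where the subscript ${\rm h}$ denotes the horizontal part.

Now let $q=P-\zeta$. Taking the divergence of (7) shows that $q$ solves the flat problem with $G=\Gamma+G'$, where
$$\Gamma=(\nabla\zeta+fV^\perp,0),\qquad G'=(hA^TA-I)\mathcal Dq+(hA^T-I)\Gamma,$$
$$g=-\mu h\Big(\sum_{i,j=1}^2\nabla^\sigma_iV_j\,\nabla_j^\sigma V_i+(\partial_z^\sigma w)^2+2\nabla^\sigma w\cdot\partial_z^\sigma V\Big).$$
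Since $H^{s-1}$ is an algebra,
$$\|g\|_{s-1}\le C_K\delta,\qquad \|G'\|_{s-1}\le C_K\mu(1+\|\mathcal Dq\|_{s-1}).$$
Absorption in (10) gives $\|\mathcal Dq\|_{s-1}\le C_K$. Then (7) gives $\|\partial_tU\|_{s-1}\le C_K$. Differentiating the elliptic problem in time and repeating the argument in $H^{s-2}$, we obtain
$$\|\mathcal Dq\|_{s-1}+\|\partial_tU\|_{s-1}+\|\mathcal D\partial_tq\|_{s-2}\le C_K. \tag{11}$$
In particular, $\|\partial_zP\|_{s-1}\le C_K\delta$. The Rayleigh–Taylor coefficient $\mathfrak a=1-\mu\partial_z^\sigma P|_{z=0}$ satisfies
$$|\mathfrak a-1|_{L^\infty}+|\partial_t\mathfrak a|_{L^\infty}+|\partial_{x,y}\mathfrak a|_{L^\infty}\le C_K\mu. \tag{12}$$

From now on, $\partial^\alpha$ is a derivative in $(x,y)$. We also need
$$\|\partial^\alpha P\|_0\le C_K,\qquad 1\le|\alpha|\le s. \tag{13}$$
This does not follow directly from (11), because $\gamma$ is small. Split $q=q_1+q_2+q_3$, where the three terms solve the flat problem with data $((\nabla\zeta,0),0)$, $((fV^\perp,0),0)$ and $(G',g)$.

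With $|\Xi|_\gamma^2=\xi^2+\gamma^2\eta^2$, we have
$$q_1=\Big(\frac{\cosh(\delta(1+z)|\Xi|_\gamma)}{\cosh(\delta|\Xi|_\gamma)}-1\Big)\zeta,$$
and this multiplier is bounded by $1$. By (10),
$$\|\partial^\alpha q_2\|_0\le\delta\|\mathcal Dq_2\|_s\le C_K,\qquad \|\partial^\alpha q_3\|_0\le\gamma^{-1}\|\mathcal Dq_3\|_{s-1}\le C_K\mu/\gamma\le C_K.$$
This proves (13).

### Step 2. Horizontal derivatives

Fix $1\le|\alpha|\le s$. Define
$$\dot\phi=\partial^\alpha\phi-\partial^\alpha\sigma\,\partial_z^\sigma\phi,\qquad [\partial^\alpha;\phi_1,\phi_2]=\partial^\alpha(\phi_1\phi_2)-\phi_1\partial^\alpha\phi_2-\phi_2\partial^\alpha\phi_1.$$
Apply $\partial^\alpha$ to the identities $\partial_i^\sigma\phi=\partial_i\phi-\partial_i\sigma\,\partial_z^\sigma\phi$ and $h\partial_z^\sigma\phi=\partial_z\phi$. This gives $\partial^\alpha\partial_i^\sigma\phi=\partial_i^\sigma\dot\phi+\mathcal R_i(\phi)$, with
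$$\mathcal R_i(\phi)=\partial^\alpha\sigma\,\partial_i^\sigma\partial_z^\sigma\phi-[\partial^\alpha;\partial_i\sigma,\partial_z^\sigma\phi]+h^{-1}\partial_i\sigma\,[\partial^\alpha;\partial_z\sigma,\partial_z^\sigma\phi].$$
The symmetric commutator maps $H^{s-1}\times H^{s-1}$ to $L^2$. Hence
$$\|\mathcal R_i(\phi)\|_0\le C_K\mu\|\partial_z\phi\|_{s-1}\quad(i=x,y,z),\qquad \|\mathcal R_t(U)\|_0\le C_K\mu.$$
In particular, $\delta^{-1}\mathcal R_z(P)$ and $\mathcal R_z(w)$ are $O(\mu)$ in $L^2$.

When $\partial^\alpha$ is applied to (7), the only other remainders are $\mu[\partial^\alpha,V]\cdot\nabla^\sigma U$ and $\mu[\partial^\alpha,w]\partial_z^\sigma U$. By (9), all their terms are $O(\mu)$ in $L^2$, except possibly
$$\mu\,\partial^\alpha w\,\partial_z^\sigma U=\mu\,(\delta\partial^\alpha w)(\delta^{-1}\partial_z^\sigma U).$$
This term is also $O(\mu)$, because $\delta^{-1}\partial_zU$ is bounded in $H^{s-2}\subset L^\infty$. Therefore, in $L^2(\Sigma)$,
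$$D_t\dot U+f(\dot V^\perp,0)+\mathcal D^\sigma\dot P=O(\mu),\qquad\mathcal D^\sigma\cdot\dot U=O(\mu). \tag{14}$$

At the bottom, $\dot w=0$. At the top, $\dot P=\mathfrak a\,\partial^\alpha\zeta$ and
$$(\partial_t+\mu V\cdot\nabla)\partial^\alpha\zeta=\dot w-\mu\dot V\cdot\nabla\zeta+\mu\,\partial^\alpha\zeta\,(\partial_z^\sigma w-\mu\partial_z^\sigma V\cdot\nabla\zeta)-\mu[\partial^\alpha;V,\nabla\zeta].$$
The last two terms are $O(\mu)$ in $L^2(\mathbb R^2)$.

Multiply the first equation of (14) by $h\dot U$ and integrate. The Coriolis term vanishes. The pressure term is
$$\int_\Sigma h\dot U\cdot\mathcal D^\sigma\dot P=\int_{z=0}\mathfrak a\,\partial^\alpha\zeta\,(\dot w-\mu\dot V\cdot\nabla\zeta)-\int_\Sigma h\dot P\,\mathcal D^\sigma\cdot\dot U.$$
Using (12), (13) and the boundary equation, we get
$$\Big|\frac{d}{dt}E_\alpha\Big|\le C_K\mu,\qquad E_\alpha=\int_\Sigma h|\dot U|^2+\int_{\mathbb R^2}\mathfrak a|\partial^\alpha\zeta|^2. \tag{15}$$
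The same computation on (7) shows that $E_0=\int_\Sigma h|U|^2+\int_{\mathbb R^2}\zeta^2$ is conserved.

### Step 3. Horizontal vorticity

Let $\Omega=\partial_z^\sigma V-\mu\nabla^\sigma w$. Eliminating $P$ from (1) gives
$$D_t\Omega+f\Omega^\perp=-f\mu(\nabla^\sigma w)^\perp-\mu\Big((\partial_z^\sigma V\cdot\nabla^\sigma)V-\mu\sum_{j=1}^2\nabla_j^\sigma w\,\nabla^\sigma V_j+\partial_z^\sigma w\,\Omega\Big). \tag{16}$$
Since $f\le\delta$ and $\|w\|_s\le K/\delta$, the right side is $O(\mu)$ in $H^{s-1}$. Since $\|w\|_{s-1}\le C_K$ and $\|\partial_zV\|_{s-2}\le K\delta$, it is $O(\mu\delta)$ in $H^{s-2}$.

Rotating the vector $\Omega$ through the angle $ft$ removes the term $f\Omega^\perp$. The transport field is tangent to $\partial\Sigma$ and is $O(\mu)$ in $H^{s-1}$. The standard transport estimate therefore yields
$$\|\Omega(t)\|_{s-1}+\delta^{-1}\|\Omega(t)\|_{s-2}\le\|\Omega(0)\|_{s-1}+\delta^{-1}\|\Omega(0)\|_{s-2}+C_K\mu t. \tag{17}$$

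### Step 4. Closing the estimate

Set
$$\mathcal F=\Big(\sum_{|\alpha|\le s}E_\alpha\Big)^{1/2}+\|\Omega\|_{s-1}+\delta^{-1}\|\Omega\|_{s-2}.$$
For small $\mu$ we have $3/4\le h,\mathfrak a\le2$. Also
$$\|\dot U-\partial^\alpha U\|_0+\delta\|\partial_zw\|_{s-1}+\|\partial_zV-\Omega\|_{s-1}+\delta^{-1}\|\partial_zV-\Omega\|_{s-2}\le C_K\delta.$$
Thus $\mathcal N_s\le C_0\mathcal F+C_K\delta$ and $\mathcal F\le C_0\mathcal N_s+C_K\delta$, with $C_0\ge1$. By (15) and (17),
$$\mathcal N_s(t)\le C_0^2M+C_K(\delta+\sqrt{\mu t}).$$
Choose $K=C_0^2M+2$, and then $T\le1$ and $\mu_0$ small. For $t\le T/\mu$, the assumption $\mathcal N_s\le K$ improves to $\mathcal N_s\le K-1$.

### Step 5. Local theory and continuation

In this step the parameters are fixed, and constants may depend on them.

*Local existence.* Rescale $y$ so that $\gamma=1$. Underline traces at the surface, and take the Hodge decomposition
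$$\underline V+\mu^2\underline w\nabla\zeta=\nabla\psi+\nabla^\perp\tilde\psi.$$
Put $\psi_{(\alpha)}=\partial^\alpha\psi-\mu^2\underline w\,\partial^\alpha\zeta$, $\mathfrak P=|\Xi|\langle\Xi\rangle^{-1/2}$, $V_b=V|_{z=-1}$, and
$$\mathcal E^s=|\zeta|_s^2+|\mathfrak P\psi|_3^2+\sum_{1\le|\alpha|\le s}|\mathfrak P\psi_{(\alpha)}|_0^2+\|\mathcal D^\sigma\times U\|_{s-1}^2+|\mathfrak P^{-1}\nabla^\perp\cdot V_b|_0^2.$$
We use the theorem of Castro and Lannes [3, Theorems 4.7 and 5.1], extended to the Coriolis force in [10]:

> If $s\ge5$, $\mathcal E^s(0)<\infty$, and initially $h,\mathfrak a\ge c>0$, there is a unique solution with bounded $\mathcal E^s$ on a time interval whose length depends only on $c$ and on an upper bound for $\mathcal E^s(0)$.

The higher-order div–curl estimates of [3, §3] bound $\|U\|_s$ in terms of $\mathcal E^s$ and $c$.

Conversely, $\mathcal N_s$ controls $\mathcal E^s$. Indeed,
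$$\Delta\tilde\psi=\nabla^\perp\cdot\underline V+\mu^2\nabla^\perp\underline w\cdot\nabla\zeta\in H^{s-3/2},$$
so $\nabla\tilde\psi\in H^{s-1/2}$. For $\partial^\alpha=\partial^\beta\partial_j$,
$$\psi_{(\alpha)}=\partial^\beta(\underline V-\nabla^\perp\tilde\psi)_j+\mu^2[\partial^\beta,\underline w]\partial_j\zeta\in H^{1/2}.$$
The other terms of $\mathcal E^s$ are bounded by product and trace estimates. So a solution can be continued as long as $\mathcal N_s\le K$ and $h,\mathfrak a\ge3/4$.

*Validity of the estimates.* For these solutions, elliptic regularity shows that $q$ is bounded in $H^s$ and Lipschitz in time in $H^{s-1}$. The norms absorbed in Step 1 are therefore finite.

To justify (15) when $|\alpha|=s$, apply a horizontal mollifier $J$ to (14) and its boundary conditions. The first spatial derivatives of $\dot U$ and $\dot P$ lie in $L_z^2H^{-1}_{x,y}$, and the traces of $\dot U$ and $\dot P$ lie in $H^{-1}$. By Friedrichs' lemma, the commutator of $J$ with a $W^{1,\infty}$ coefficient tends strongly to zero as a map $H^{-1}\to L^2$ and as a map $L^2\to H^1$. The second property handles the boundary commutator $[J,\mathfrak a]\partial^\alpha\zeta$. The first handles all the others. Hence (15) follows in the limit.

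*Continuity of $\mathcal N_s$.* If constants may depend on the parameters, Steps 1–3 require only $h,\mathfrak a\ge c>0$, since elliptic regularity replaces absorption. Thus each $E_\alpha$ is continuous in time.

The solution is bounded in $H^s$ and Lipschitz in $H^{s-1}$, hence weakly continuous in $H^s$. Together with the continuity of $E_\alpha$, this shows that $\partial^\alpha\zeta$ and $\partial^\alpha U$ are continuous in $L^2$. By (16), $\Omega$ is continuous in $H^{s-1}$.

The first equation of (8) and the identity
$$\partial_zV+\mu\nabla\sigma\,\partial_zw=h\Omega+\mu h\nabla w$$
form a linear system for $(\partial_zV,\partial_zw)$ with determinant $1+\mu|\nabla\sigma|^2$. Induction on the number of vertical derivatives now gives $U\in C_tH^s$.

Finally, the elliptic estimate of Step 1 at $t=0$ gives $h,\mathfrak a\ge3/4$ for small $\mu$. Both functions are continuous in time with values in $L^\infty$. Step 4 and a continuity argument extend the solution to $[0,T/\mu]$. ∎

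## 3. The depth-averaged system

From now on $s=20$ and $0\le t\le T/\mu$. Implicit constants depend only on $M$, and also on $\theta$ when (5) is used.

**Lemma 4.** Let $Q=(u,v)=h\bar V$ and $\mathbf u=(\zeta,u,v)$. Then $|\mathbf u|_{20}\lesssim1$ and
$$\partial_t\zeta+\nabla\cdot Q=0,\qquad\partial_tQ+fQ^\perp+\nabla\zeta=-\mu F,\qquad F=\nabla\cdot\mathcal G+R, \tag{18}$$
where $|R|_{15}\lesssim\mu$ and
$$\mathcal G=Q\otimes Q+\Big(\tfrac12\zeta^2+\tfrac13\partial_x(\partial_x\zeta-fv)\Big)I_2.$$

*Proof.* Integrating (1) over the depth, with $q=P-\zeta$, gives the exact equation
$$\partial_tQ+fQ^\perp+h\nabla\zeta+\mu\nabla\cdot\Big(h\int_{-1}^0V\otimes V\,dz\Big)+\nabla\Big(h\int_{-1}^0q\,dz\Big)=0.$$
The function $V-\bar V$ has zero vertical mean and is $O(\delta)$ in $H^{18}$. Hence, in $H^{18}$,
$$h\int_{-1}^0V\otimes V\,dz=Q\otimes Q+O(\mu),\qquad fV=fQ+O(\mu).$$
By (8), (9) and (11),
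$$D_tw=-\int_{-1}^z\nabla\cdot\partial_tV\,dz'+O(\mu)\quad\text{in }H^{18}.$$
Thus $q=\mu h\int_z^0D_tw\,dz'$ is $O(\mu)$ in $H^{18}$. The horizontal momentum equation now gives $\partial_tV=-\nabla\zeta-fQ^\perp+O(\mu)$ in $H^{17}$.

Since $\gamma^2$ and $f\gamma$ are at most $\mu$, we obtain
$$D_tw=(1+z)\,\partial_x(\partial_x\zeta-fv)+O(\mu)\quad\text{in }H^{16}.$$
Integrating twice in $z$ gives
$$h\int_{-1}^0q\,dz=\tfrac\mu3\,\partial_x(\partial_x\zeta-fv)+O(\mu^2)\quad\text{in }H^{16}.$$
Substitution in the exact equation proves the lemma. ∎

## 4. Decoupling

Put $\ell=|\log\mu|$ and
$$\varepsilon=\mu\ell+[r^2(\zeta^0,\bar V_1^0)]_{12}+\nu.$$
We write $O_n(a)$ for a term whose $[\cdot]_n$ norm is $\lesssim a$, uniformly in time. Define
$$m=(f^2+\gamma^2\eta^2)^{1/2}\le\delta\langle\eta\rangle,\qquad\omega=\operatorname{sgn}(\xi)(\xi^2+m^2)^{1/2}.$$
We shall repeatedly use the elementary bounds
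$$r|\xi|\le\delta\lesssim r\langle\Xi\rangle,\quad r|\omega|\lesssim\delta\langle\Xi\rangle,\quad \frac m{|\omega|}\lesssim r\langle\Xi\rangle,\quad|\omega-\xi|\le\frac{m^2}{|\omega|}\lesssim\delta r\langle\Xi\rangle^2. \tag{19}$$
Young's inequality and Cauchy–Schwarz give
$$|g|_{L^\infty}\lesssim[g]_0,\qquad[g]_n\lesssim|g|_{n+2},\qquad[g_1g_2]_n\lesssim[g_1]_n[g_2]_n,$$
$$|g_1g_2|_n\lesssim[g_1]_n|g_2|_n,\qquad\langle\Xi\rangle^n|\widehat{g_1g_2}|\lesssim|g_1|_n|g_2|_n.$$
Since $\int r\langle\Xi\rangle^{-2}d\Xi\lesssim\delta\ell$, the last bound implies
$$[r(g_1g_2)]_n\lesssim\delta\ell\,|g_1|_{n+2}|g_2|_{n+2}. \tag{20}$$

Each term of $\mathcal G$ is a product or an $x$-derivative, so $[r\mathcal G]_{13}\lesssim\delta\ell$. Moreover, $[\mathcal G]_{13}\lesssim1$, $[R]_{13}\lesssim\mu$, and $|\hat F|\lesssim|\omega||\hat{\mathcal G}|+|\hat R|$. By (19),
$$[F]_{12}\lesssim1,\qquad[rF]_{12}\lesssim\delta,\qquad[r^2F]_{12}\lesssim\mu\ell. \tag{21}$$

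**Lemma 5.** We have $[r^2\mathbf u]_{12}+[rv]_7+\delta[v]_7\lesssim\varepsilon$.

*Proof.* The linear operator on the left of (18) has a skew-Hermitian symbol. Therefore, at each frequency,
$$|\hat{\mathbf u}(t)|\le|\hat{\mathbf u}(0)|+\mu\int_0^t|\hat F|\,dt'.$$
Since $Q(0)=\bar V^0+O_{12}(\mu)$, estimate (21) gives $[r^2\mathbf u]_{12}\lesssim\varepsilon$.

To estimate $v$, introduce the normalized linear potential vorticity
$$\hat Y=\omega^{-1}(\xi\hat v-\gamma\eta\hat u+if\hat\zeta).$$
Equation (18) gives $\partial_t\hat Y=-\mu\omega^{-1}(\xi\hat F_2-\gamma\eta\hat F_1)$. We have $F_2=\partial_x(uv)+\gamma\partial_y\mathcal G_{22}+R_2$ and $|1-\xi/\omega|\le m/|\omega|$. Hence
$$\partial_tY+\mu\partial_x(uv)=\mu R',\qquad|\hat R'|\lesssim m|\hat{\mathcal G}|+|\hat R|. \tag{22}$$
In particular, $|R'|_9\lesssim\delta$ and $[rR']_7\lesssim\mu\ell$.

Split $v=v_1+v_2$ with $v_1=Y-Y(0)$. Then
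$$v_2=v(0)+(v-Y)(t)-(v-Y)(0).$$
Since $|\hat v-\hat Y|\lesssim r\langle\Xi\rangle|\hat{\mathbf u}|$, the first part of the proof gives $[rv_2]_{11}\lesssim\varepsilon$. By (19), $[v_2]_{10}\lesssim\varepsilon/\delta$.

The other part solves
$$\partial_tv_1+\mu\partial_x(uv_1)=\mu\big(R'-\partial_x(uv_2)\big),\qquad v_1(0)=0.$$
The $H^9$ energy estimate gives $|v_1|_9\lesssim\delta+\varepsilon/\delta\lesssim\varepsilon/\delta$. Thus $\delta[v]_7\lesssim\varepsilon$.

Finally, apply $r$ to (22) and integrate in time:
$$[rv_1]_7\lesssim\sup_t\big(\delta[uv]_7+[rR']_7\big)\lesssim\varepsilon.\qquad∎$$

Define the real-valued wave components $Z_\pm$ by
$$2\hat Z_\pm=\hat\zeta+\frac{if}\omega\hat Y\pm\frac{\xi\hat u+\gamma\eta\hat v}\omega.$$
Equivalently, $2Z_\pm=\zeta\pm u+b_1\zeta+b_2^\pm u+b_3^\pm v$, where
$$b_1=-\frac{f^2}{\omega^2},\qquad b_2^\pm=\pm\Big(\frac\xi\omega-1\Big)-\frac{if\gamma\eta}{\omega^2},\qquad b_3^\pm=\frac{if\xi}{\omega^2}\pm\frac{\gamma\eta}\omega.$$
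We have $|b_1|+|b_2^\pm|\lesssim m^2/\omega^2$ and $|b_3^\pm|\lesssim m/|\omega|$. Lemma 5 therefore gives
$$|Z_\pm|_{20}\lesssim1,\qquad[r^2Z_\pm]_{12}\lesssim\varepsilon,\qquad Z_\pm=\tfrac12(\zeta\pm u)+O_6(\varepsilon). \tag{23}$$
Direct substitution in (18) gives
$$2(\partial_t\pm i\omega)Z_\pm=-\mu\big((\pm1+b_2^\pm)F_1+b_3^\pm F_2\big). \tag{24}$$

By (19) and Lemma 5,
$$[b_2^\pm F_1]_3+[b_3^\pm F_2]_3\lesssim\delta[r\mathcal G]_5+\delta[uv]_4+\mu\lesssim\varepsilon,$$
and
$$F_1=\partial_x\big(u^2+\tfrac12\zeta^2+\tfrac13\partial_x^2\zeta\big)+O_3(\varepsilon).$$
Using (23) to replace $\zeta$ and $u$ by $Z_++Z_-$ and $Z_+-Z_-$, we obtain
$$\big(\pm\partial_t+i\omega+\tfrac\mu6\partial_x^3\big)Z_\pm+\tfrac{3\mu}4\partial_x(Z_\pm^2)+\mu\partial_xB_\pm=O_3(\mu\varepsilon), \tag{25}$$
where
$$B_\pm=\tfrac34Z_\mp^2+\tfrac16\partial_x^2Z_\mp-\tfrac12Z_+Z_-.$$

**Lemma 6.** There are correctors $N_\pm=O_6(\varepsilon)$ such that
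$$\big(\pm\partial_t+i\omega+\tfrac\mu6\partial_x^3\big)N_\pm=\mu\partial_xB_\pm+O_3(\mu\varepsilon).$$

*Proof.* We treat the sign $+$. For the other sign, exchange $Z_+$ with $Z_-$ and $\partial_t$ with $-\partial_t$.

Put $\varrho=\sup_t([rZ_+]_8+[rZ_-]_8)$. By (19), (23) and Cauchy–Schwarz,
$$\delta\varrho\lesssim\varepsilon,\qquad\varrho^2\lesssim\sup_t\sum_\pm[Z_\pm]_8[r^2Z_\pm]_8\lesssim\varepsilon.$$
Let $\mathcal I=-i\xi/(\xi^2+\mu)$, a regularized antiderivative. It satisfies $|\mathcal I|\lesssim r/\delta$ and $|1-i\xi\mathcal I|\lesssim r^2$. Thus
$$[\mathcal IZ_-]_8\lesssim\varrho/\delta,\qquad\partial_x\mathcal IZ_-=Z_-+O_4(\varepsilon).$$

Let $L_\pm=(\partial_t\pm\partial_x)Z_\pm$. By (24) and (19),
$$|\hat L_\pm|\lesssim\delta r\langle\Xi\rangle^2|\hat Z_\pm|+\mu|\hat F|.$$
With (21), this yields
$$[L_\pm]_5\lesssim\delta\varrho+\mu\lesssim\varepsilon,\qquad[\mathcal IL_-]_4\lesssim[r^2Z_-]_6+\delta[rF]_4\lesssim\varepsilon,$$
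$$[L_+\,\mathcal IZ_-]_4\lesssim\varrho^2+\delta\varrho\lesssim\varepsilon.$$

Define
$$N_+=\frac\mu2\Big(\tfrac34Z_-^2+\tfrac16\partial_x^2Z_--\tfrac12\partial_x(Z_+\,\mathcal IZ_-)\Big).$$
Since $(\partial_t+\partial_x)Z_-=2\partial_xZ_-+L_-$, we have
$$\begin{aligned}(\partial_t+\partial_x)N_+={}&\mu\partial_x\Big(\tfrac34Z_-^2+\tfrac16\partial_x^2Z_--\tfrac12Z_+\,\partial_x\mathcal IZ_-\Big)\\&+\frac\mu2\Big(\tfrac32Z_-L_-+\tfrac16\partial_x^2L_--\tfrac12\partial_x(L_+\,\mathcal IZ_-+Z_+\,\mathcal IL_-)\Big).\end{aligned}$$
By the preceding bounds, this equals $\mu\partial_xB_++O_3(\mu\varepsilon)$.

Next, $[N_+]_6\lesssim\mu+\delta\varrho\lesssim\varepsilon$, so $\mu\partial_x^3N_+=O_3(\mu\varepsilon)$. Finally, (19) and (20) give
$$[(\omega-\xi)N_+]_3\lesssim\delta[rN_+]_5\lesssim\delta\mu(\delta\ell+\varrho)\lesssim\mu\varepsilon.\qquad∎$$

## 5. Proof of Theorem 2

We treat $k=k_+$, with initial value $k^0$. The proof for $k_-$ is the same with the sign of the time derivative reversed. Put
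$$a^2=\rho^2+\kappa^2\eta^2,\qquad p=\frac{a^2}{2\xi}-\frac{\xi^3}6,\qquad p_\mu=\frac{\omega-\xi}\mu-\frac{\xi^3}6,$$
and let $S(\tau)=e^{-i\tau p}$ and $S_\mu(\tau)=e^{-i\tau p_\mu}$. Equation (4) means
$$k(\tau)=S(\tau)k^0-\tfrac34\int_0^\tau S(\tau-\tau')\partial_x(k^2)\,d\tau'. \tag{26}$$
The group $S$ is unitary on every $H^n$. The usual energy method (see [6]) therefore gives a unique solution with $|k|_{20}\lesssim1$ on $[0,T]$, after decreasing $T=T(M)$ if necessary. No zero-mass condition is needed, and the bounds are uniform in $\rho$ and $\kappa$.

### Stability

Let $\tilde k(\tau,x,y)=Z_+(\tau/\mu,x+\tau/\mu,y)$. Apply Duhamel's formula to $Z_++N_+$, using (25) and Lemma 6. Since $S_\mu$ preserves $[\cdot]_3$,
$$\tilde k(\tau)=S_\mu(\tau)k^0-\tfrac34\int_0^\tau S_\mu(\tau-\tau')\partial_x(\tilde k^2)\,d\tau'+e_3,\qquad e_3=O_3(\varepsilon).$$
Define
$$e_1=(S_\mu-S)(\tau)k^0,\qquad e_2=-\tfrac34\int_0^\tau(S_\mu-S)(\tau-\tau')\partial_x(k^2)\,d\tau',$$
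and let $e=e_1+e_2+e_3$. Then $d=\tilde k-k-e$ solves
$$\partial_\tau d+ip_\mu d+\tfrac34\partial_x\big((\tilde k+k)(d+e)\big)=0,\qquad d(0)=0.$$
The coefficient $\tilde k+k$ is real and bounded in $H^{20}$, and $|(\tilde k+k)e|_3\lesssim[e]_3$. The $H^2$ energy estimate gives
$$\tilde k-k=e_1+e_2+e_3+d,\qquad\sup_\tau|d|_2\lesssim\sup_\tau[e]_3. \tag{27}$$
It remains to bound $e_1$, $e_2$ and $\varepsilon$.

### The linear error

Write
$$c_\mu=\frac{\omega-\xi}\mu,\qquad c_*=\frac{m^2}{2\mu\xi},\qquad c_0=\frac{a^2}{2\xi}.$$
The inequality $|\sqrt{1+x}-1-x/2|\le x^2/8$ for $x\ge0$, together with (3), gives
$$|c_\mu-c_*|\le\frac{\mu\langle\eta\rangle^4}{8|\xi|^3},\qquad|c_*-c_0|\le\frac{\mu\langle\eta\rangle^2}{2|\xi|}. \tag{28}$$
Hence, for $0\le\tau\le T$,
$$|S_\mu(\tau)-S(\tau)|\lesssim\langle\Xi\rangle^4\chi_\mu,\qquad\chi_\mu=\min(1,\mu|\xi|^{-3}). \tag{29}$$
Also $r^2\le\langle\Xi\rangle\chi_\mu$.

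Put $\beta=\theta+\frac12$ and $g^0=(\zeta^0,\bar V_1^0)$. By (5) and Cauchy–Schwarz,
$$[\mathbf 1_{\{|\xi|\le\lambda\}}g^0]_{13}\lesssim\lambda^\beta\qquad(0<\lambda\le1).$$
A dyadic decomposition in $|\xi|$ gives
$$[\chi_\mu g^0]_{13}\lesssim\mu^{\beta/3}+\mu\sum_{\mu^{1/3}\le2^{-j}\le1}2^{j(3-\beta)}+\mu\lesssim\mu^{\beta/3}+\mu\ell.$$
Therefore
$$[e_1]_3\lesssim\mu^{\beta/3}+\mu\ell,\qquad\varepsilon\lesssim\mu^{\beta/3}+\mu\ell+\nu. \tag{30}$$

### The Duhamel error

We claim that
$$[e_2]_3\lesssim\begin{cases}\mu^{2/3},&0\le\theta\le1,\\ \mu\ell,&1<\theta\le5/2.\end{cases} \tag{31}$$
The first bound follows from (29), because $|\widehat{k^2}|\lesssim\langle\Xi\rangle^{-20}$ and $\int|\xi|\chi_\mu\,d\xi=3\mu^{2/3}$.

Suppose $\theta>1$. Summing (5) dyadically gives $|\partial_x^{-1}k^0|_{14}\lesssim1$. By (26), $|\partial_x^{-1}k|_{14}\lesssim1$, and hence $|\partial_\tau k|_{12}\lesssim1$.

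For fixed $\tau$ and $\Xi$, set
$$g(\tau')=e^{i(\tau-\tau')\xi^3/6}\,\widehat{k^2}(\tau',\Xi),\qquad\Phi(c)=\int_0^\tau e^{-i(\tau-\tau')c}g(\tau')\,d\tau'.$$
Then $|g|+|g'|\lesssim\langle\Xi\rangle^{-12}$ and
$$\hat e_2=-\tfrac34i\xi\big(\Phi(c_\mu)-\Phi(c_0)\big).$$
A direct bound and one integration by parts in $\tau'$ show that
$$|\Phi'(c)|\lesssim\langle\Xi\rangle^{-12}\min(1,|c|^{-1}).$$
For almost every $\Xi$, the numbers $c_\mu$ and $c_*$ are nonzero, and $c_*/c_\mu=(\omega+\xi)/(2\xi)\ge1$. Thus
$$|\Phi(c_\mu)-\Phi(c_*)|\lesssim\langle\Xi\rangle^{-12}\log\frac{c_*}{c_\mu}\le\langle\Xi\rangle^{-12}\frac{|\omega-\xi|}{2|\xi|}.$$
Use the second inequality of (28) to bound $\Phi(c_*)-\Phi(c_0)$. With (19), we obtain
$$|\hat e_2|\lesssim(\delta r+\mu)\langle\Xi\rangle^{-10}.$$
Integration proves the second bound in (31).

Since $\beta/3\le1/2$ when $\theta\le1$, estimates (27), (30) and (31) give
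$$|\tilde k-k|_{L^\infty}\lesssim\mu^{\beta/3}+\mu\ell+\nu.$$
Finally, (23) and $u=\bar V_1+O_6(\mu)$ yield (6). ∎

**Remark.** Sections 4 and 5 use only the conclusion of Lemma 4. Solutions of the Boussinesq–Coriolis system of [12] that are bounded in $H^{20}$ also satisfy that conclusion. To see this, multiply their momentum equation by $h$ and substitute $\partial_t\bar V=-\nabla\zeta-fQ^\perp+O(\mu)$, valid in $H^{17}$, in the dispersive term. So (6) holds for that system as well.

## 6. Proof of Theorem 3

Let $\beta=\theta+\frac12\in(\frac12,3)$, and define
$$\hat k^0=e^{iTp}\,|\xi|^{\beta-1}e^{-|\Xi|^2}.$$
Since $p$ is odd, $k^0$ is real. It belongs to $H^\infty$, satisfies (5), and lies in $\partial_x^jH^\infty$ for $j<\theta$.

Take $\zeta^0=k^0$, $V^0=(k^0,0)$ and, on $\Sigma$,
$$w^0=-(1+\mu k^0)(1+z)\partial_xk^0.$$
The Sobolev norms of $k^0$ and the bound (5) do not depend on $T$. We may therefore choose $M$ first and then $T=T(M)$. We have $\nu=0$ and $k_-=0$.

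Put $\lambda=\mu^{1/3}$. Direct integration gives
$$\varepsilon\lesssim\ell\,\mu^{\min(1,\beta/2)}=o(\lambda^\beta).$$
By (31), $[e_2]_3=o(\lambda^\beta)$. By (27) and (30), $|d|_2\lesssim\lambda^\beta$.

For the left-going wave, the terms corresponding to $e_1$ and $e_2$ vanish. So (27) gives $|Z_-|_{L^\infty}\lesssim\varepsilon$. By (23), the error
$$W(x,y)=\zeta(T/\mu,x+T/\mu,y)-k_+(T,x,y)$$
therefore satisfies
$$W=e_1(T)+d(T)+o(\lambda^\beta)\quad\text{in }L^\infty. \tag{32}$$

Taylor expansion and (3) give, locally uniformly on $\{\xi\ne0\}$,
$$(p_\mu-p)(\lambda\xi,\eta)\longrightarrow-\frac{a^4}{8\xi^3}\qquad(\mu\to0).$$
Hence, locally uniformly on the same set,
$$\lambda^{1-\beta}\,\hat e_1(T,\lambda\xi,\eta)\longrightarrow\Psi(\xi,\eta):=\big(e^{iTa^4/(8\xi^3)}-1\big)|\xi|^{\beta-1}e^{-\eta^2}.$$
Since $(\rho,\kappa)\ne(0,0)$, the function $\Psi$ is not identically zero. Choose $\varphi\in C_c^\infty(\{\xi\ne0\})$ with $\int\varphi\Psi=1$, and set
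$$\Lambda(g)=\int\varphi(\xi/\lambda,\eta)\,\hat g(\xi,\eta)\,d\xi\,d\eta.$$

The inverse Fourier transform of $\varphi(\xi/\lambda,\eta)$ has $L^1$ norm independent of $\lambda$. Thus $|\Lambda(g)|\le C_\varphi|g|_{L^\infty}$. Cauchy–Schwarz also gives $|\Lambda(g)|\le C_\varphi\lambda^{1/2}|g|_0$.

It follows that
$$\Lambda(e_1(T))=\lambda^\beta(1+o(1)),\qquad\Lambda(d(T))=O(\lambda^{\beta+1/2}).$$
By (32), $\Lambda(W)=\lambda^\beta(1+o(1))$. For small $\mu$, we conclude that
$$|W|_{L^\infty}\ge\frac{\lambda^\beta}{2C_\varphi}=c\,\mu^{(2\theta+1)/6}.\qquad∎$$

## References

1. B. Alvarez-Samaniego, D. Lannes, *Large time existence for 3D water-waves and asymptotics*, Invent. Math. 171 (2008).
2. W. Ben Youssef, D. Lannes, *The long wave limit for a general class of 2D quasilinear hyperbolic problems*, Comm. Partial Differential Equations 27 (2002).
3. A. Castro, D. Lannes, *Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity*, Indiana Univ. Math. J. 64 (2015); arXiv:1402.0464.
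4. T. Fradin, *Free-surface Euler equations with density variations, and shallow-water limit*, arXiv:2507.06889.
5. T. Fradin, B. Melinand, *Large-time existence for the gravity water waves equations*, arXiv:2611.32994.
6. R. J. Iório, W. V. L. Nunes, *On equations of KP-type*, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998).
7. D. Lannes, *The Water Waves Problem: Mathematical Analysis and Asymptotics*, American Mathematical Society, 2013.
8. D. Lannes, J.-C. Saut, *Weakly transverse Boussinesq systems and the Kadomtsev–Petviashvili approximation*, Nonlinearity 19 (2006).
9. N. Masmoudi, F. Rousset, *Uniform regularity and vanishing viscosity limit for the free surface Navier–Stokes equations*, Arch. Ration. Mech. Anal. 223 (2017).
10. B. Melinand, *Coriolis effect on water waves*, ESAIM Math. Model. Numer. Anal. 51 (2017), 1957–1985.
11. B. Melinand, *Long wave approximation for water waves under a Coriolis forcing and the Ostrovsky equation*, arXiv:1603.08782.
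12. B. Melinand, *The KP approximation under a weak Coriolis forcing*, arXiv:1710.09717.
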